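\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{asm}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ec}{\mathcal{E}^{(c)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\G}[1]{\Gamma^c\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{The strongly local part of nonlinear Dirichlet structures via traces on compact sets}
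\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sasaya~\cite{Sas2026b} proved that a convex energy with contraction and regularity properties like those of a Dirichlet form has a largest strongly local minorant, and that this minorant has canonical energy measures. We give a short, self-contained proof of both forms of this theorem. The energy measure of a compact set is obtained by folding the function and taking the trace of the energy on that set. A lattice identity for triangle waves shows that the result is already convex in the function. Hence the convex envelope taken in the original construction is unnecessary, which answers a question raised in~\cite{Sas2026b}.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper is about localizing nonlinear energies. The model is the integral $\int_\Omega|\nabla f|^p\der x$, whose integrand defines a measure on $\Omega$. For a regular Dirichlet form, the Beurling--Deny formula separates a strongly local part from the jump and killing parts, and the strongly local part is represented by energy measures; see \cite{BD1959,LeJ1978} and \cite[Section 3.2]{FOT2011}. These constructions use bilinearity. They do not apply to $p$-energies on fractals \cite{KS2024,Kig2023,MS2025} or to the nonlinear Dirichlet forms of Cipriani and Grillo \cite{CG2003}.

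Sasaya \cite{Sas2026a} constructed canonical energy measures for strongly local $p$-energy forms satisfying Clarkson's inequalities. In \cite{Sas2026b} he removed strong locality, homogeneity and Clarkson's inequalities from the hypotheses. Both papers use the triangle waves $T_n(t)=\dist(t,2^{1-n}\Z)$. Replacing $f$ by $T_n(f)$ preserves the size of the gradient and suppresses jumps, so the strongly local part of an energy $\E$ ought to be $\lim_n\E(T_n(f))$.

The proof in \cite[Sections 3--5]{Sas2026b}, the only one we know of, has several stages. Distribution functions on $\R$ are attached to pairs of functions and assembled, through an outer measure, into pre-energy measures $\Pi\langle f\rangle$. These are shown to be convex in $f$ when $\E$ is strongly local. In general their convexity is left open, and the energy measures are defined as a convex envelope of $\Pi$. For maximality, the construction is applied again to each strongly local competitor.

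We construct the measures in one stage. For a compact set $K$, they are given by
\begin{equation}\label{eq:formula}
\G{f}(K)=\inf\{\E(v)\mid v=T_n(f)\text{ on }K\text{ for some }n\}.
\end{equation}
That is, we take the trace of $\E$ on $K$ and then fold. The right side depends only on $f|_K$, and it does not change when the sign of $f$ is reversed or a dyadic rational is added to $f$. So most of the locality is built in. Uniqueness is also immediate, because any local family of measures is bounded by the right side.

The main point is convexity. Consider the defect $D(u)\ge0$ by which the trace energy of $u$ on $K$ exceeds the mass that the measure of $u$ gives to $K$. It is subadditive under maxima and minima, and it is small on fine triangle waves. The identity $|x|+|y|=|x+y|\vee|x-y|$ expresses each of $T_n(f)\pm T_n(g)$, up to a constant, through maxima and minima of just four triangle waves in $f+g$ and $f-g$. Both functions therefore have small defect, and their average is $T_n(f)$. This transfers the convexity of $\E$ to the measures. We need no distribution functions, no convex envelope and no separate construction for strongly local energies. We also obtain $\Pi=\Gamma^c$, a problem posed in \cite[Section 9.1]{Sas2026b}.

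Several ingredients come from earlier work. The use of triangle waves, and of their minima with truncated cutoff functions, is due to Sasaya \cite{Sas2026a,Sas2026b}. So is the slicing argument in Lemma~\ref{lem:max}. The idea of comparing $T_n(f)\pm T_n(g)$ with foldings of $f\pm g$, and then applying the Bernstein--Doetsch theorem, appears in \cite[Proposition 5.13]{Sas2026b}, where strong locality is needed to undo a folding. Lemma~\ref{lem:dom} is a form of the domination principle of \cite{LeJ1978,Sas2026a}. Traces are a standard tool; see \cite[Section 6.2]{FOT2011} and \cite{KS2024}. Our contributions are the construction \eqref{eq:formula} and the defect argument. The reflexivity arguments in Section~\ref{sec:lsc} follow \cite[Section 6]{Sas2026b} and are included for completeness. No result of \cite{Sas2026a,Sas2026b} is used in the proofs of the main theorems.

Section~\ref{sec:results} states the two forms of the theorem. Section~\ref{sec:basic} introduces traces. The first form is proved in Section~\ref{sec:construction} and the second in Section~\ref{sec:lsc}. Section~\ref{sec:remaining} returns to the problems of \cite{Sas2026b}.

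\subsection*{Notation}
\begin{itemize}
\item We write $\vee$ and $\wedge$ for maximum and minimum, $a\vee t\wedge b=(a\vee t)\wedge b$, and $\varphi(u)=\varphi\circ u$. Piecewise affine functions are continuous, with finitely many pieces on each bounded interval. We set $0\cdot\infty=0$.
\item A Radon measure is a Borel measure that is finite on compact sets and inner regular with respect to compact sets. For finite measures on a locally compact Hausdorff space, the usual definitions all agree with this one.
\item For $\delta>0$ and integers $n\ge0$,
\[\tau_\delta(t)=(-\delta)\vee t\wedge\delta,\qquad T_n(t)=\dist(t,2^{1-n}\Z).\]
The function $T_n$ is even, $1$-Lipschitz and $2^{1-n}$-periodic, with values in $[0,2^{-n}]$. Also $T_m\circ T_n=T_m$ for $m\ge n$.
\end{itemize}

\section{Framework and main results}\label{sec:results}
We keep the terminology and the labels of \cite{Sas2026b}.

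\begin{defi}[{cf.~\cite{SZ2025}}]
A \emph{generalized semimodular}, or \emph{gsm}, on a real vector space $V$ is a map $\varrho:V\to[0,\infty]$ such that
\begin{description}
\item[(R1)] $\varrho$ is convex;
\item[(R2)] $\varrho(0)=0$ and $\varrho(-v)=\varrho(v)$ for all $v$;
\item[(R3)] $\varrho(\theta v)\to\varrho(v)$ as $\theta\uparrow1$, for all $v$.
\end{description}
Its \emph{modular space} is $\M(\varrho)=\{v\mid\varrho(\lambda v)<\infty\text{ for some }\lambda>0\}$. This vector space carries the Luxemburg seminorm $\|v\|_\varrho=\inf\{\lambda>0\mid\varrho(v/\lambda)\le1\}$. We call $\varrho$ \emph{reflexive} if the completion of $\M(\varrho)/\{\|\cdot\|_\varrho=0\}$ is reflexive, and \emph{$p$-homogeneous} if $\varrho(tv)=|t|^p\varrho(v)$ for all $t\in\R$ and $v\in V$.
\end{defi}

\begin{defi}
For a gsm $\varrho$ on a space $V$ of functions on $X$, we consider the following conditions.
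\begin{description}
\item[(R4)] If $f\in\M(\varrho)$ and $\varphi$ is piecewise affine and $1$-Lipschitz with $\varphi(0)=0$, then $\varphi(f)\in\M(\varrho)$ and $\varrho(\varphi(f))\le\varrho(f)$.
\item[(R5)] If $f\in\M(\varrho)\cap C_c(X)$, then $0\vee f\wedge\delta\in\M(\varrho)$ for $\delta>0$, and $\varrho(0\vee f\wedge\delta)\to0$ as $\delta\downarrow0$.
\item[(R6)] If $f,g\in\M(\varrho)$, then $f\vee g,f\wedge g\in V$ and $\varrho(f\vee g)+\varrho(f\wedge g)\le\varrho(f)+\varrho(g)$.
\item[(R7)] $\M(\varrho)\cap C_c(X)$ is uniformly dense in $C_c(X)$.
\item[(R8)] (Strong locality.) If $f,g\in\M(\varrho)\cap C_c(X)$ and $\supp(f)\cap\supp(g+a)=\emptyset$ for some $a\in\R$, then $\varrho(f+g)=\varrho(f)+\varrho(g)$.
\end{description}
\end{defi}

The first form of the theorem is \cite[Theorem 2.4]{Sas2026b}, with the additions listed in Remark~\ref{rem:extra}.

\begin{thm}\label{thm:main1}
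Let $X$ be a locally compact Hausdorff space, and let $\E$ be a gsm on a linear subspace $V\subset C_c(X)$ satisfying {\rm(R4)--(R7)}.
\begin{enumerate}
\item There is a gsm $\Ec\le\E$ on $V$ that satisfies {\rm(R4)--(R8)} and dominates every gsm $E\le\E$ on $V$ satisfying {\rm(R8)}. Moreover,
\begin{equation}\label{eq:limit}
\Ec(f)=\lim_{n\to\infty}\E(T_n(f))\qquad(f\in\M(\E)).
\end{equation}
\item There is exactly one family $\{\G{f}\}_{f\in\M(\E)}$ of finite Radon measures on $X$ such that, for all $f,g\in\M(\E)$ and all Borel sets $A$,
\begin{description}
\item[(M1)] $\G{f}(X)=\Ec(f)$;
\item[(M2)] $\G{\cdot}(A)$ is a gsm on $\M(\E)$;
\item[(M3)] $\G{f}(A)=\G{g}(A)$ if $f-g$ is constant on $A$.
\end{description}
On compact sets it is given by \eqref{eq:formula}, where $v$ ranges over $\M(\E)$.
\item If $\E$ is $p$-homogeneous with $p\ge1$, then so are $\Ec$ and $\G{\cdot}(A)$, and $\G{\cdot}(A)^{1/p}$ satisfies the triangle inequality, for every Borel set $A$.
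\end{enumerate}
\end{thm}

The second form is \cite[Theorem 2.6]{Sas2026b}. Since the reference measure has full support, we regard $C_c(X)$ as a subspace of $L^q(\m)$.

\begin{thm}\label{thm:main2}
Let $\m$ be a Radon measure with full support on a locally compact Hausdorff space $X$, let $q\in[1,\infty)$, and let $\E$ be a lower semicontinuous gsm on $L^q(\m)$. Let $\C\subset\M(\E)\cap C_c(X)$ be a linear subspace, dense in $\M(\E)$ for $\|\cdot\|_\E+\|\cdot\|_{L^q(\m)}$, such that $\E|_\C$ satisfies {\rm(R4)--(R7)}.
\begin{enumerate}
\item Among the gsms $E\le\E$ on $L^q(\m)$ for which $E|_\C$ satisfies {\rm(R4)--(R8)}, there is a largest one, $\Ec$. If $\E$ is reflexive, then $\Ec$ itself satisfies {\rm(R4)} and {\rm(R6)}.
\item There is exactly one family $\{\G{f}\}_{f\in\M(\E)}$ of finite Radon measures on $X$ satisfying {\rm(M1)}, {\rm(M2)}, {\rm(M3)} for $f,g\in\C$, and
\begin{description}
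\item[(M4)] $\G{\cdot}(A)$ is $\|\cdot\|_\E$-continuous on $\M(\E)$ for every Borel set $A$.
\end{description}
\item The statement of Theorem~\ref{thm:main1}~{\rm(3)} holds in this setting.
\item Suppose that $\E$ is reflexive and that $\Phi_1,\Phi_2:\R\to[0,\infty)$ are continuous functions with $\Phi_1(t)\E(f)\le\E(tf)\le\Phi_2(t)\E(f)$ for all $t\in\R$ and $f\in\C$. Let $f\in\C$, and let $\varphi:\R\to\R$ be locally Lipschitz with $\varphi(0)=0$. Then $\varphi(f)\in\M(\E)$, the function $\varphi'(f)$ is defined $\G{f}$-a.e., and
\begin{equation}\label{eq:chain}
\Phi_1(\varphi'(f))\,\der\G{f}\le\der\G{\varphi(f)}\le\Phi_2(\varphi'(f))\,\der\G{f}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:extra}
In \cite{Sas2026b}, the space $X$ is metrizable, and the competitors in Theorem~\ref{thm:main1}~(1) must also satisfy (R4)--(R7). The formulas \eqref{eq:formula} and \eqref{eq:limit} are not obtained there in this generality.
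\end{rem}

\section{Basic properties of semimodulars and their traces}\label{sec:basic}
Let $\varrho$ satisfy (R1) and (R2). Then $\varrho(\lambda v)$ is nondecreasing in $\lambda\ge0$. We call a sequence $(w_k)$ \emph{$\varrho$-null} if $\varrho(\lambda w_k)\to0$ for every $\lambda\in\R$, and we use the same term for families indexed by $\delta\downarrow0$. By convexity, finite linear combinations of null sequences are null. Also $\varrho(w)\le\|w\|_\varrho$ when $\|w\|_\varrho<1$, so $\|w_k\|_\varrho\to0$ implies that $(w_k)$ is null.

\begin{lem}\label{lem:null}
If $(u_k-u)$ is $\varrho$-null and $0<\theta<1$, then
\[\varrho(\theta u)\le\liminf_{k\to\infty}\varrho(u_k),\qquad\limsup_{k\to\infty}\varrho(\theta u_k)\le\varrho(u).\]
In particular, $\varrho(u)\le\liminf_k\varrho(u_k)$ if $\varrho$ is a gsm.
\end{lem}
\begin{proof}
Convexity gives $\varrho(\theta v)\le\varrho(v')+\varrho\bigl(\frac{\theta}{1-\theta}(v-v')\bigr)$. Take $(v,v')=(u,u_k)$ and $(v,v')=(u_k,u)$. The last claim follows from (R3).
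\end{proof}

The next assumption is in force until the end of Section~\ref{sec:construction}.

\begin{asm}
$X$, $V$ and $\E$ are as in Theorem~\ref{thm:main1}. We write $\M=\M(\E)$ and $\V=\M+\R\one_X$.
\end{asm}

Let $\varphi$ be piecewise affine and $\Lambda$-Lipschitz, with $\Lambda>0$ and $\varphi(0)=0$. Applying (R4) to $t\mapsto\lambda\varphi(t/(\lambda\Lambda))$ gives
\begin{equation}\label{eq:contr}
\varphi(f)\in\M,\qquad\E(\lambda\varphi(f))\le\E(\lambda\Lambda f)\qquad(f\in\M,\ \lambda>0).
\end{equation}
Hence $\V$ is stable under all Lipschitz piecewise affine functions, and both $\M$ and $\V$ are vector lattices. By (R5) and the identity $\lambda(0\vee f\wedge\delta)=0\vee\lambda f\wedge\lambda\delta$ for $\lambda>0$,
\begin{equation}\label{eq:trunc}
0\vee f\wedge\delta\ \text{ and }\ \tau_\delta(f)\ \text{ are $\E$-null as }\delta\downarrow0\qquad(f\in\M).
\end{equation}
Here we used $\tau_\delta(f)=(0\vee f\wedge\delta)-(0\vee(-f)\wedge\delta)$.

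If $K\subset U$ with $K$ compact and $U$ open, there is a \emph{cutoff} for $(K,U)$, that is, $h\in\M$ with $0\le h\le1$, $h=1$ on $K$ and $h=0$ outside $U$. Indeed, Urysohn's lemma and (R7) give $g\in\M$ with $g>2$ on $K$ and $g<1$ outside $U$, and we take $h=0\vee(g-1)\wedge1$. In particular, every $u\in\V$ agrees on $K$ with an element of $\M$.

\begin{defi}
For a compact set $K$ and $u\in\V$, the \emph{trace energy} is
\[\E_K(u)=\inf\{\E(\lambda v)\mid\lambda>1,\ v\in\M,\ v=u\text{ on }K\}.\]
\end{defi}
This quantity depends only on $u|_K$ and is nondecreasing in $K$. The factor $\lambda$ makes it upper semicontinuous even where $\E$ jumps to $\infty$. It will disappear from the final formulas.

\begin{lem}\label{lem:trace}
Let $K$ be compact and $u,v,u_k\in\V$.
\begin{enumerate}
\item $\E_K$ satisfies {\rm(R1)} and {\rm(R2)}, $\E_K(T_n(u))\le\E_K(u)$, and
\[\E_K(u\vee v)+\E_K(u\wedge v)\le\E_K(u)+\E_K(v).\]
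\item If $(u_k-u)$ is $\E_K$-null, then $\limsup_k\E_K(u_k)\le\E_K(u)$.
\item As $\delta\downarrow0$, the functions $0\vee u\wedge\delta$, $\tau_\delta(u)$ and the constants $\delta$ are $\E_K$-null. So is $T_m(u+\delta)-T_m(u)$, for each fixed $m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply (R1), (R2), \eqref{eq:contr} and (R6) to extensions of $u|_K$ and $v|_K$. When two factors $\lambda$ occur, use the smaller one for both.

(2) Lemma~\ref{lem:null}, applied to $u_k/\theta$, gives $\limsup_k\E_K(u_k)\le\E_K(u/\theta)$. By definition, the infimum of the right side over $\theta\in(0,1)$ is $\E_K(u)$.

(3) The first two families are null by \eqref{eq:trunc}, applied to an element of $\M$ that agrees with $u$ on $K$. The case $u=1$ gives the constants. It follows that
\[|u+\delta|-|u|=\delta-2\bigl(0\vee(-u)\wedge\delta\bigr)\]
is null for every $u\in\V$. On a bounded interval, $T_m$ is a finite linear combination of $1$ and functions $t\mapsto|t-s|$. Since $u$ is bounded, the last claim follows.
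\end{proof}

\section{Construction and uniqueness of energy measures}\label{sec:construction}
\subsection{Construction}
For $u\in\V$ and a compact set $K$, put
\[\gamma_u(K)=\lim_{n\to\infty}\E_K(T_n(u)).\]
The sequence is nonincreasing by Lemma~\ref{lem:trace}~(1), and $\gamma_u(K)\le\E_K(u)$.

\begin{lem}\label{lem:cut}
Suppose that $\gamma_u(K)<t$.
\begin{enumerate}
\item $\gamma_u(L)<t$ for some compact neighborhood $L$ of $K$.
\item For every large $m$ there are $w\in\M$ and $\lambda>1$ such that $0\le w\le T_m(u)$ on $X$, $w=T_m(u)$ on $K$, and $\E(\lambda w)<t$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose $n$, $\lambda>1$ and $v\in\M$ with $v=T_n(u)$ on $K$ and $\E(\lambda v)<t$. Let $N$ be a compact neighborhood of $K$, so that $\E_N(v)<t$. By Lemma~\ref{lem:trace}~(2) and (3), there is $\delta>0$ such that $v'=v+\tau_\delta(T_n(u)-v)$ satisfies $\E_N(v')<t$. The set $L=N\cap\{|T_n(u)-v|\le\delta\}$ is a compact neighborhood of $K$ on which $v'=T_n(u)$. Hence $\gamma_u(L)\le\E_L(v')<t$.

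(2) With $L$ as in (1), choose new $n$, $\lambda>1$ and $v\in\M$ with $v=T_n(u)$ on $L$ and $\E(\lambda v)<t$. Let $h$ be a cutoff for $(K,\operatorname{int}L)$. For $m\ge n$, the function $w=T_m(v)\wedge(h\wedge2^{-m})$ has the required pointwise properties. By (R6) and \eqref{eq:contr},
\[\E(\lambda w)\le\E(\lambda v)+\E\bigl(\lambda(h\wedge2^{-m})\bigr),\]
and the last term tends to $0$ by \eqref{eq:trunc}.
\end{proof}

We use the classical extension theorem for regular contents (\cite[416M]{Fre2003}; see also \cite[\S\S53--54]{Hal1950}). Let $\gamma$ be a finite nonnegative function on the compact subsets of $X$ that is monotone, subadditive, and additive on disjoint pairs. Suppose that each $\gamma(K)$ is the infimum of $\gamma(L)$ over the compact neighborhoods $L$ of $K$. Then $\gamma$ extends uniquely to a Radon measure.

\begin{prop}\label{prop:Radon}
For each $u\in\V$, the function $\gamma_u$ extends to a Radon measure $\mu_u$.
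\end{prop}
\begin{proof}
Monotonicity is clear, and Lemma~\ref{lem:cut}~(1) gives the condition on neighborhoods. Let $K_1,K_2$ be compact and $K=K_1\cup K_2$.

If $\gamma_u(K_i)<t_i$, take $w_1,w_2$ from Lemma~\ref{lem:cut}~(2) with a common $m$. Then $w_1\vee w_2=T_m(u)$ on $K$, so $\gamma_u(K)<t_1+t_2$ by (R6). Thus $\gamma_u$ is subadditive.

If $K_1\cap K_2=\emptyset$, let $h$ be a cutoff for $(K_1,X\setminus K_2)$ and put $h_n=h\wedge2^{-n}$. Then $T_n(u)\wedge h_n=T_n(u)$ on $K_1$, and $T_n(u)\vee h_n=T_n(u)$ on $K_2$. Hence
\[\gamma_u(K_1)+\gamma_u(K_2)\le\E_K(T_n(u)\wedge h_n)+\E_K(T_n(u)\vee h_n)\le\E_K(T_n(u))+\E_K(h_n).\]
The right side tends to $\gamma_u(K)$, which proves additivity.

Finally, $\gamma_u(\{x\})\le\lim_n\E_{\{x\}}(2^{-n})=0$ for each $x\in X$. So each point has a compact neighborhood on which $\gamma_u$ is finite. By compactness and subadditivity, $\gamma_u$ is finite.
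\end{proof}

\begin{lem}\label{lem:dyadic}
Let $u,v\in\V$, and let $c$ be a dyadic rational.
\begin{enumerate}
\item If $u=v+c$ on a Borel set $A$, or $u=-v+c$ on $A$, then $\mu_u(A)=\mu_v(A)$.
\item $\mu_0=0$, $\mu_{T_n(u+c)}=\mu_u$, and $\mu_{u\vee v}+\mu_{u\wedge v}=\mu_u+\mu_v$.
\item For $f\in\M$, the measure $\mu_f$ is finite, and
\begin{equation}\label{eq:mass}
\lim_{n\to\infty}\E(T_n(f))\le\mu_f(X)\le\E(\lambda f)\qquad(\lambda>1).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) For large $m$ we have $T_m(u)=T_m(v)$ on $A$. So $\gamma_u=\gamma_v$ on compact subsets of $A$, and inner regularity applies.

(2) The first identity is clear. The second holds because $T_m(T_n(u+c))=T_m(u)$ for large $m$. For the third, apply (1) to Borel subsets of $\{u\le v\}$ and of $\{u>v\}$.

(3) By (1), $\mu_f$ vanishes outside the compact set $\supp(f)$, so it is finite. The upper bound follows from $\gamma_f(K)\le\E_K(f)\le\E(\lambda f)$. The limit exists by (R4). For the lower bound, apply Lemma~\ref{lem:cut}~(2) with $K=\supp(f)$ and $t>\mu_f(X)$. The function $w$ is then $T_m(f)$ on all of $X$, so $\E(T_m(f))<t$.
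\end{proof}

\subsection{Convexity}
\begin{prop}\label{prop:midpoint}
$2\mu_f\le\mu_{f+g}+\mu_{f-g}$ for all $f,g\in\M$.
\end{prop}
\begin{proof}
It suffices to compare the two sides on a compact set $K$. Define the \emph{defect}
\[D(u)=\E_K(u)-\mu_u(K)\in[0,\infty]\qquad(u\in\V).\]
Lemmas~\ref{lem:trace}~(1) and~\ref{lem:dyadic}~(2) give
\begin{equation}\label{eq:defect}
D(u\vee v)+D(u\wedge v)\le D(u)+D(v).
\end{equation}

We first claim that, for $u\in\V$ and dyadic rationals $c_n\ge0$ with $c_n\to0$,
\begin{equation}\label{eq:waves}
D(T_{n-1}(u+c_n))\to0.
\end{equation}
Indeed, for each fixed $m$, Lemma~\ref{lem:trace} gives
\[\limsup_{n\to\infty}\E_K(T_{n-1}(u+c_n))\le\limsup_{n\to\infty}\E_K(T_m(u+c_n))\le\E_K(T_m(u)).\]
As $m\to\infty$, the right side tends to $\mu_u(K)$. Since $\mu_{T_{n-1}(u+c_n)}=\mu_u$ for every $n$, the claim follows.

Next, for $s,t\in\R$ and $n\ge1$,
\begin{equation}\label{eq:lattice}
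T_n(s)+T_n(t)=\min_{j\in\{0,1\}}\Bigl(T_{n-1}(s+t+j2^{1-n})\vee T_{n-1}(s-t+j2^{1-n})\Bigr).
\end{equation}
To see this, use $|x|+|y|=|x+y|\vee|x-y|$ to write the left side as
\[\min_{k,l\in\Z}\Bigl(|s+t+(k+l)2^{1-n}|\vee|s-t+(k-l)2^{1-n}|\Bigr).\]
The pair $(k+l,k-l)$ runs through all pairs of integers with a common parity $j$. For fixed $j$ the two entries can be minimized separately, which gives \eqref{eq:lattice}.

Now put
\[w_n=T_n(f)+T_n(g),\qquad w_n'=T_n(f)+T_n(g+2^{-n})=T_n(f)-T_n(g)+2^{-n}.\]
By \eqref{eq:lattice}, each of $w_n$ and $w_n'$ is a minimum of two maxima of two functions of the form $T_{n-1}(f\pm g+i2^{-n})$. By periodicity we may take $i\in\{0,1,2,3\}$. Hence \eqref{eq:defect} and \eqref{eq:waves} yield
\[D(w_n)+D(w_n')\to0.\]
Partition $X$ into the finitely many nonempty sets
\[\{k2^{-n}\le f<(k+1)2^{-n},\ l2^{-n}\le g<(l+1)2^{-n}\}\qquad(k,l\in\Z).\]
On each of them, $w_n$ and $w_n'$ equal $f+g$ and $f-g$ in some order, up to signs and additive dyadic constants. So $\mu_{w_n}+\mu_{w_n'}=\mu_{f+g}+\mu_{f-g}$ by Lemma~\ref{lem:dyadic}~(1). Finally, the average of $w_n$ and $w_n'$ is $T_n(f)+2^{-n-1}$, whose measure is $\mu_f$. The convexity of $\E_K$ therefore gives
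\begin{align*}
2\mu_f(K)&\le2\E_K\Bigl(\frac{w_n+w_n'}{2}\Bigr)\le\E_K(w_n)+\E_K(w_n')\\
&=\mu_{f+g}(K)+\mu_{f-g}(K)+D(w_n)+D(w_n').
\end{align*}
Let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop:props}
The family $\{\mu_f\}_{f\in\M}$ satisfies {\rm(M2)} and {\rm(M3)}. For $f\in\M$ and compact $K$,
\begin{gather}
\mu_f(X)=\lim_{n\to\infty}\E(T_n(f))\le\E(f),\label{eq:total}\\
\mu_f(K)=\inf\{\E(v)\mid v\in\M,\ v=T_n(f)\text{ on }K\text{ for some }n\}.\label{eq:compact}
\end{gather}
\end{prop}
\begin{proof}
Fix a Borel set $A$ and put $\varrho(f)=\mu_f(A)$. This functional is finite and satisfies (R2). By Proposition~\ref{prop:midpoint}, the function $t\mapsto\varrho(f+tg)$ is midpoint convex on $\R$. It is bounded above near $0$, since \eqref{eq:mass} gives
\[2\varrho(f+tg)\le\varrho(2f)+\varrho(2tg)\le\varrho(2f)+\E(4tg).\]
By the Bernstein--Doetsch theorem \cite[Theorem 6.4.2]{Kuc2009}, a real-valued midpoint convex function on $\R$ that is bounded above on a nonempty open interval is continuous and convex. This proves (M2).

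Suppose that $f-g=c$ on $A$. There are arbitrarily large $\lambda$ for which $\lambda c$ is a dyadic rational, and for these $\varrho(\lambda(f-g))=0$ by Lemma~\ref{lem:dyadic}. So the constant sequence $f-g$ is $\varrho$-null. Lemma~\ref{lem:null} gives $\varrho(f)\le\varrho(g)$, and (M3) follows by symmetry.

By (M2) and \eqref{eq:mass}, $\mu_f(X)=\lim_{\theta\uparrow1}\mu_{\theta f}(X)\le\E(f)$. Applied to $T_n(f)$, this gives $\mu_f(X)\le\E(T_n(f))$. Together with \eqref{eq:mass}, this proves \eqref{eq:total}.

If $v=T_n(f)$ on $K$, then $\mu_f(K)=\mu_v(K)\le\E(v)$. This is one inequality in \eqref{eq:compact}. The other follows from the definition of $\gamma_f$, because $\E(v)\le\E(\lambda v)$ for $\lambda>1$.
\end{proof}

\subsection{Uniqueness and maximality}
\begin{lem}\label{lem:dom}
\begin{enumerate}
\item Let $\{\nu_f\}_{f\in\M}$ be Radon measures satisfying {\rm(M3)}, $\nu_{-f}=\nu_f$ and $\nu_f(X)\le\E(f)$ for all $f$. Then $\nu_f\le\mu_f$ for all $f\in\M$.
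\item Let $a,b\ge0$ and $s,t\in\R$. If $a\E(sf)\le b\E(tf)$ for all $f\in\M$, then $a\mu_{sf}\le b\mu_{tf}$ for all $f\in\M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On each set $\{k2^{-n}\le f<(k+1)2^{-n}\}$, the function $T_n(f)-(-1)^kf$ is constant. Hence $\nu_{T_n(f)}=\nu_f$. If $v\in\M$ equals $T_n(f)$ on a compact set $K$, then $\nu_f(K)=\nu_v(K)\le\E(v)$. Now use \eqref{eq:compact} and inner regularity.

(2) If $bt=0$, then $a\mu_{sf}(X)\le a\E(sf)=0$. Otherwise apply (1) to $\nu_f=(a/b)\mu_{(s/t)f}$.
\end{proof}

\begin{lem}\label{lem:max}
Let $E\le\E$ be a gsm on $V$ satisfying {\rm(R8)}. Then $E(f)\le\E(T_n(f))$ for all $f\in\M$ and all $n$.
\end{lem}
\begin{proof}
Put $\epsilon=2^{-n}$ and fix an integer $N$ with $\|f\|_\infty<N\epsilon$. For $0<\delta<\epsilon/2$ and $-N\le j<N$, let
\[\varphi_j(t)=\int_0^t\one_{[j\epsilon+\delta,\,(j+1)\epsilon-\delta]}(s)\,\der s.\]
For every choice of signs $\sigma_j$,
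\begin{equation}\label{eq:slices}
E\Bigl(\sum_j\sigma_j\varphi_j(f)\Bigr)=\sum_jE(\varphi_j(f)).
\end{equation}
Indeed, if the largest index $j$ in the sum is nonnegative, its term is supported in $\{f\ge j\epsilon+\delta\}$. The other terms are constant on the open set $\{f>j\epsilon-\delta\}$, so (R8) splits this term off. Repeat until only negative indices remain, and remove those in the same way, smallest first.

Let $f_\delta=\sum_j\varphi_j(f)$. Since $\sum_j(-1)^j\varphi_j(f)=\varphi_0(T_n(f))$, equation \eqref{eq:slices} and (R4) for $\E$ give
\[E(f_\delta)=E\bigl(\varphi_0(T_n(f))\bigr)\le\E(T_n(f)).\]
Let $h$ be a cutoff for $(\supp(f),X)$. Then
\[f-f_\delta=\sum_{|j|\le N}\bigl(\tau_\delta(f-j\epsilon h)+\tau_\delta(j\epsilon h)\bigr).\]
On $\supp(f)$ this holds because $\int_0^t\one_{[a-\delta,a+\delta]}(s)\,\der s=\tau_\delta(t-a)+\tau_\delta(a)$, and elsewhere both sides vanish. By \eqref{eq:trunc}, $f-f_\delta$ is $\E$-null as $\delta\downarrow0$, and hence $E$-null. Lemma~\ref{lem:null} completes the proof.
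\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
For $f\in\M$, set $\G{f}=\mu_f$ and $\Ec(f)=\mu_f(X)$. Set $\Ec=\infty$ on $V\setminus\M$. By Proposition~\ref{prop:props}, $\Ec$ is a gsm with $\M(\Ec)=\M$ and $\Ec\le\E$, and (M1)--(M3), \eqref{eq:formula} and \eqref{eq:limit} hold.

(1) Conditions (R5) and (R7) are inherited from $\E$, and (R6) follows from Lemma~\ref{lem:dyadic}~(2). If $\varphi$ is as in (R4) and has slope $\alpha$ on an interval $I$, then (M3) and (M2) give $\mu_{\varphi(f)}=\mu_{\alpha f}\le\mu_f$ on $f^{-1}(I)$. This proves (R4). If $f,g$ are as in (R8), then $g$ is constant on $\supp(f)$ and $f$ vanishes elsewhere. On each of these two sets, (M3) gives $\mu_{f+g}=\mu_f+\mu_g$. This proves (R8). Maximality follows from Lemma~\ref{lem:max} and \eqref{eq:limit} on $\M$, and it is trivial on $V\setminus\M$.

(2) Any family $\{\nu_f\}$ with (M1)--(M3) satisfies $\nu_f\le\mu_f$ by Lemma~\ref{lem:dom}~(1). The two measures have the same finite mass, so they are equal.

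(3) Lemma~\ref{lem:dom}~(2), applied in both directions, gives $\mu_{tf}=|t|^p\mu_f$. Consequently $f\mapsto\mu_f(A)^{1/p}$ is the Luxemburg seminorm of the gsm $f\mapsto\mu_f(A)$, and so it satisfies the triangle inequality.
\end{proof}

\section{Lower semicontinuous extensions}\label{sec:lsc}
We now work under the hypotheses of Theorem~\ref{thm:main2}, and write $\M=\M(\E)$ and $\|\cdot\|=\|\cdot\|_\E$. The results above apply to $\E|_\C$, whose modular space is $\C$. They provide measures $\mu_f$ for $f\in\C$.

\begin{lem}\label{lem:extend}
The map $f\mapsto\mu_f$ extends to a map from $(\M,\|\cdot\|)$ into the finite Radon measures that is continuous in total variation. The extension satisfies {\rm(M2)} and $\mu_f(X)\le\E(f)$.
\end{lem}
\begin{proof}
Fix $f_0\in\C$. If $k\in\C$ and $\|k-f_0\|<1/2$, then convexity gives
\[2\mu_k(X)\le\mu_{2f_0}(X)+\E(2(k-f_0))\le\mu_{2f_0}(X)+1=:2B.\]
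Let $g,h\in\C$ lie in the open ball of radius $1/4$ about $f_0$, and let $s>4\|g-h\|$. Then $k=h+(h-g)/s$ satisfies $\|k-f_0\|<1/2$, and $h=(g+sk)/(1+s)$. Hence $\mu_h\le\mu_g+s\mu_k$. By symmetry,
\[|\mu_g(A)-\mu_h(A)|\le4B\|g-h\|\qquad\text{for every Borel set }A.\]
These balls cover $\M$, and the finite Radon measures are complete in total variation. So the continuous extension exists. Convexity and symmetry pass to the limit, and (R3) holds for any finite convex functional. Finally, let $f_k\in\C$ with $\|f_k-f\|\to0$. Lemma~\ref{lem:null} gives $\mu_{\theta f}(X)\le\limsup_k\E(\theta f_k)\le\E(f)$ for $0<\theta<1$. Let $\theta\uparrow1$.
\end{proof}

\begin{lem}[{cf.~\cite[Lemma 6.10]{Sas2026b}}]\label{lem:Mazur}
Suppose that $\E$ is reflexive. Let $f_k\in\M$ satisfy $\sup_k\|f_k\|<\infty$ and $f_k\to f$ in $L^q(\m)$. Then $f\in\M$, and there are convex combinations $g_k$ of $\{f_j\}_{j\ge k}$ with $\|g_k-f\|\to0$. Moreover, $\mu_f(A)\le\liminf_k\mu_{f_k}(A)$ for every Borel set $A$.
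\end{lem}
\begin{proof}
Weak compactness in the completion and Mazur's lemma give convex combinations $g_k$ of $\{f_j\}_{j\ge k}$ that form a Cauchy sequence for $\|\cdot\|$. They converge to $f$ in $L^q(\m)$. Given $\epsilon>0$, we have $\E((g_k-g_l)/\epsilon)\le1$ for all large $k,l$. Lower semicontinuity then gives $\E((g_k-f)/\epsilon)\le1$ for all large $k$. Thus $f\in\M$ and $\|g_k-f\|\to0$. By Lemma~\ref{lem:extend},
\[\mu_f(A)=\lim_{k\to\infty}\mu_{g_k}(A)\le\limsup_{k\to\infty}\mu_{f_k}(A).\]
Applying this to a subsequence that realizes the lower limit proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For $f\in\M$, set $\G{f}=\mu_f$ and $\Ec(f)=\mu_f(X)$. Set $\Ec=\infty$ on $L^q(\m)\setminus\M$.

(1) By Lemma~\ref{lem:extend} and Theorem~\ref{thm:main1}, $\Ec\le\E$ is a gsm whose restriction to $\C$ satisfies (R4)--(R8). Let $E$ be another such gsm, so that $E\le\Ec$ on $\C$. Given $f\in\M$, choose $f_k\in\C$ converging to $f$ for both $\|\cdot\|$ and $\|\cdot\|_{L^q(\m)}$. Then $(f_k-f)$ is $E$-null, and
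\[E(f)\le\liminf_{k\to\infty}E(f_k)\le\lim_{k\to\infty}\Ec(f_k)=\Ec(f).\]

Suppose that $\E$ is reflexive. Approximate $g\in\M$ by $g_k\in\C$ in the same way, and let $\varphi$ be as in (R4). The sequences $\varphi(f_k)$, $f_k\vee g_k$ and $f_k\wedge g_k$ converge in $L^q(\m)$ to $\varphi(f)$, $f\vee g$ and $f\wedge g$. They are bounded for $\|\cdot\|$ by \eqref{eq:contr}, since the last two equal $(f_k+g_k\pm|f_k-g_k|)/2$. By Lemma~\ref{lem:Mazur} with $A=X$, conditions (R4) and (R6) for $\Ec$ pass from $\C$ to $\M$.

(2) Existence is Lemma~\ref{lem:extend}. A family with the stated properties is determined on $\C$ by Theorem~\ref{thm:main1}~(2), and then on $\M$ by (M4).

(3) This follows from Theorem~\ref{thm:main1}~(3) by continuity.

(4) Fix $f\in\C$. We first show that $\mu_f(f^{-1}(N))=0$ for every Lebesgue-null Borel set $N\subset\R$. This is the one-dimensional energy image density property (cf.~\cite{BH1991} and \cite[Lemma 6.12]{Sas2026b}). By inner regularity of $f_*\mu_f$, we may assume that $N$ is compact. Its open $1/k$-neighborhood $N_k$ is a finite union of intervals, whose total length tends to $0$. Put $\chi_k(t)=\int_0^t\one_{\R\setminus N_k}(s)\,\der s$. Then $\chi_k(f)\in\C$, $\|\chi_k(f)\|\le\|f\|$, and $\chi_k(f)\to f$ in $L^q(\m)$. Since $\chi_k(f)$ takes finitely many values on $f^{-1}(N)$, its measure vanishes there by (M3). Lemma~\ref{lem:Mazur} gives the claim. In particular, $\varphi'(f)$ is defined $\mu_f$-a.e.

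By Lemma~\ref{lem:dom}~(2), $\Phi_1(\alpha)\mu_f\le\mu_{\alpha f}\le\Phi_2(\alpha)\mu_f$ for all $\alpha\in\R$. If $\varphi$ is piecewise affine and has slope $\alpha$ on an interval $I$, then $\mu_{\varphi(f)}=\mu_{\alpha f}$ on $f^{-1}(I)$. This proves \eqref{eq:chain} for piecewise affine $\varphi$.

In general we may assume that $\varphi$ is Lipschitz, because $f$ is bounded. Let $\varphi_k$ be its piecewise affine interpolant with nodes $2^{-k}\Z$. Then $\Lip(\varphi_k)\le\Lip(\varphi)$, $\varphi_k'\to\varphi'$ a.e., and $\varphi_k(f)\to\varphi(f)$ in $L^q(\m)$. Also $\|\varphi_k(f)\|\le\Lip(\varphi)\|f\|$ by \eqref{eq:contr}. Lemma~\ref{lem:Mazur} shows that $\varphi(f)\in\M$, and gives convex combinations $\psi_k$ of $\{\varphi_j\}_{j\ge k}$ with $\|\psi_k(f)-\varphi(f)\|\to0$. Each $\psi_k$ is piecewise affine and so satisfies \eqref{eq:chain}. Moreover, $|\psi_k'|\le\Lip(\varphi)$ and $\psi_k'(f)\to\varphi'(f)$ $\mu_f$-a.e. We let $k\to\infty$, using (M4) for the middle term of \eqref{eq:chain} and bounded convergence for the other two.
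\end{proof}

\section{Remaining problems}\label{sec:remaining}
Two questions are raised in \cite[Section 9.1]{Sas2026b}. One asks whether the pre-energy measures $\Pi\langle f\rangle$ of that paper coincide with $\G{f}$. This is proved there for strongly local energies and under a Clarkson-type lower bound. By their construction, $\G{f}\le\Pi\langle f\rangle$ and $\Pi\langle f\rangle(X)=\lim_n\E(T_n(f))$. Formula \eqref{eq:limit} shows that the two measures have the same finite mass. Hence $\Pi=\Gamma^c$ for every energy in the framework of \cite[Theorem 2.4]{Sas2026b}.

The other question is whether $\E-\Ec$ is convex. In the setting of Theorem~\ref{thm:main1}, Lemma~\ref{lem:dyadic}~(2) shows that this difference satisfies the inequality in (R6) on $\M(\E)$. Our argument does not decide its convexity, and it does not give a jump and killing representation for it.

\end{document}
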